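\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbf D}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\Gamma_{\!\lambda}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rlim}{R\varprojlim}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\Rhom}{\mathcal R\mathit{hom}}
\newcommand{\chom}{\mathcal H\mathit{om}^\bullet}
\newcommand{\Rghom}{\mathbf{Rhom}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Adic sheaves via torsion complexes]{The six operations for adic sheaves on Artin stacks via torsion complexes}
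\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laszlo and Olsson that constructible adic complexes on Artin stacks admit the six operations, together with duality, the K\"unneth formula and base change in the derived category. Projective systems are replaced by single torsion complexes, and only classical homological algebra is used.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LO2} Laszlo and Olsson pass from their theory of six operations on Artin stacks with finite coefficients \cite{LO1} to a theory with adic coefficients. The purpose of this paper is to make that passage by a shorter route.

Fix a complete discrete valuation ring $\Lambda$ with uniformizer $\lambda$, fraction field $Q$ and residue field $k$ of characteristic $\ell$, and put $\Lambda_n=\Lambda/\lambda^n$. The base $S$ is regular noetherian of dimension $\leq 1$ and satisfies the standing hypotheses of \cite{LO1}, on which \cite{LO2} relies. In particular $\ell$ is invertible on $S$, and $S$-schemes of finite type have finite $\ell$-cohomological dimension. Stacks are algebraic, locally of finite type over $S$, with quasi-compact separated diagonal. We write $\DD_c(\X)$ for the adic constructible category of \cite{LO2}, recalled in \ref{lambda}. The superscripts $+$ and $-$ refer to boundedness on each quasi-compact open substack.\footnote{Global bounds are preserved by $f^*$, $f_*$, $\otimes$ and $\Rghom$, as the proof of \ref{four} shows. They cannot be preserved by $f_!$, as one sees from $\coprod_n\mathbb A^n_S\to\coprod_nS$.}

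\begin{thm}\label{main}
{\rm (i)} For a $\lambda$-complex $M$, the normalization $\hat M=(\Lambda_n\otimes\Rlim M)_n$ is a $\lambda$-complex, and $\hat M\to M$ has almost zero cone.

{\rm (ii)} For $f:\X\to\Y$ of finite type there are functors
\begin{gather*}
f_*:\DD_c^+(\X)\to\DD_c^+(\Y),\qquad f_!:\DD_c^-(\X)\to\DD_c^-(\Y),\\
f^*,f^!:\DD_c(\Y)\to\DD_c(\X),\qquad \otimes:\DD_c^-(\X)\times\DD_c^-(\X)\to\DD_c^-(\X),\\
\Rghom:\DD_c^-(\X)^{\rm op}\times\DD_c^+(\X)\to\DD_c^+(\X).
\end{gather*}
They satisfy the projection formula and the adjunctions $(\otimes,\Rghom)$, $(f^*,f_*)$ and $(f_!,f^!)$, both for $\Hom$ and for $\Rghom$.

{\rm (iii)} There is a canonical $\Omega_\X\in\DD_c(\X)$ reducing to the dualizing complexes of \cite{LO1}. The functor $D=\Rghom(-,\Omega_\X)$ is an involution of $\DD_c(\X)$ exchanging $\DD_c^+$ and $\DD_c^-$, and $f_!=Df_*D$, $f^!=Df^*D$.

{\rm (iv)} The functor $f_!$ commutes with arbitrary base change and satisfies the K\"unneth formula, through canonical isomorphisms in $\DD_c$.
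\end{thm}

The proof rests on two points. The first is that $\DD_c(\X)$ is equivalent to a full subcategory of the ordinary derived category of $\Lambda$-modules, namely the torsion complexes whose reduction modulo $\lambda$ is constructible. Reduction modulo $\lambda$ is then just a cone, so it commutes with every $\Lambda$-linear triangulated functor. Finiteness and biduality thus pass from $k$ to $\Lambda$ in one step, and the dualizing complex is a direct limit. We need no Tor computations over $\Lambda_n$, no stratifications, no gluing of objects in a topos of projective systems, and no adic version of cohomological descent.

The second point concerns base change. Locally $b^!$ is given by $\Rhom$ out of a twisted constant sheaf on a closed subspace. We represent these local kernels by complexes which are strictly functorial in the chart. Base change then becomes an instance of adjunction.

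Much of the first point has antecedents. Reduction modulo $\lambda$, essentially constant systems and normalization go back to Ekedahl \cite{Eke}; see also \cite{Beh} and \cite[\S4]{Zh}. Adic sheaves are described by derived complete complexes in \cite{BS} and \cite[\S7.2]{CD}, and trading complete for torsion complexes is the Matlis--Greenlees--May equivalence \cite{DG,PSY}. The definition of $f_!$ by duality and the use of closed immersions of hypercovers come from \cite{LO1,LO2}. Base change in the derived category is asserted in the 2006 version of \cite{LO2}, but the published version obtains it in general only on cohomology sheaves. It was proved by Zheng \cite{Zh} for Deligne--Mumford stacks, and by Liu and Zheng \cite{LZ} in general, using an $\infty$-categorical enhancement of the whole formalism (see also \cite{HM}). Their theory gives more than \ref{main}, notably higher coherences and non-constructible coefficients. We do not address these, nor complements in \cite{LO2} such as the comparison with Deligne's category.

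\subsection{Conventions and results used}\label{inputs}
Tensor products are derived. Unless marked otherwise, $\otimes$ and $\Rhom$ are taken over $\Lambda$. We write $\tw d=(d)[2d]$, and $H[\lambda^n]$ for the kernel of $\lambda^n$ on $H$. Sheaves on a stack are lisse-\'etale, and $A|U$ is the restriction of $A$ to the \'etale topos of $U$. A complex is \emph{cartesian}, or \emph{constructible}, if its cohomology sheaves are. It is \emph{torsion} if $A\otimes Q=0$.

No result of \cite{LO2} is used, and no base change theorem for $f_!$ on stacks. Besides the \'etale cohomology of schemes, we quote the following.

\smallskip
(Q1) \emph{Descent} \cite[2.2.3]{LO1}. Let $U_\bullet\to\X$ be a strictly simplicial smooth hypercover by algebraic spaces. Restriction to $U_\bullet$ preserves the cohomology $R\Gamma$ of any complex, and it is an equivalence on the derived categories of cartesian torsion complexes.

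The cited theorem concerns general topoi and applies equally to the big \'etale site. A cartesian torsion complex therefore extends uniquely to the big site. So it can be restricted to any diagram of spaces over $\X$ and pulled back along any morphism of stacks, compatibly with $\otimes$ and with composition. This is the functor $f^*$ of \cite{Ols,LO1}. On either site, $\Rhom(A,B)|U=\Rhom(A|U,B|U)$ if $A$ is cartesian. Hence restriction from the big site commutes with such $\Rhom$, and by (Q1) with $Rf_*$. The adjunction on big sites thus gives, for cartesian torsion $A$ and $B$,
\begin{equation}\label{adj}
Rf_*\Rhom(f^*B,A)\simeq\Rhom(B,Rf_*A).
\end{equation}

(Q2) \emph{Finiteness over $k$} \cite[\S4]{LO1}. With coefficients in $k$, the functor $Rf_*$ preserves $\D_c^+$ for $f$ of finite type, and $\Rhom_k$ sends $\D_c^-\times\D_c^+$ to $\D_c^+$.

\smallskip
(Q3) \emph{Duality with finite coefficients} \cite[\S3]{LO1}. For $p:U\to S$ separated of finite type put $K_{U,n}=Rp^!\Lambda_n\tw{\dim S}$. There is a complex $\Omega_{\X,n}\in\D_c(\X,\Lambda_n)$ with isomorphisms $\Omega_{\X,n}|U\simeq K_{U,n}\tw{-d}$ for $U\to\X$ smooth of relative dimension $d$. Its transition maps along smooth morphisms are given by Poincar\'e duality, and $\Rhom_{\Lambda_n}(\Omega_{\X,n},\Omega_{\X,n})=\Lambda_n$. The functor $D_k=\Rhom_k(-,\Omega_{\X,1})$ preserves $\D_c(\X,k)$ and exchanges $\D_c^+$ and $\D_c^-$, and $\mathrm{id}\to D_kD_k$ is an isomorphism on $\D_c(\X,k)$.

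\smallskip
(Q4) \cite[V, 3.2 and 5.2]{SGA5}. Almost adic systems (\ref{lambda}) are stable under kernels, cokernels and extensions among $\Lambda_\bullet$-modules. This is already needed to define $\DD_c(\X)$.

\smallskip
We also use the following elementary remark, which says that certain morphisms can be constructed and compared locally:
\begin{equation}\label{rigid}
\Rhom(A,B)\in\D^{\geq0}\ \Longrightarrow\ \Hom(A,B)=\Gamma\bigl(\HH^0\Rhom(A,B)\bigr).
\end{equation}

\section{$R\lim$ for essentially constant systems}

A projective system in an abelian category is \emph{essentially constant} if it is isomorphic, as a pro-object, to a constant system. This property is stable under additive functors, and under kernels, cokernels and extensions \cite[\S8.6]{KS}. A morphism of complexes of projective systems is a \emph{pro-isomorphism} if it induces isomorphisms of pro-objects on cohomology.

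\begin{lem}\label{rlim}
Let $U$ be an affine scheme of finite type over $S$, and let $C$ be a complex of projective systems of \'etale sheaves of $\Lambda$-modules on $U$. If every $\HH^qC$ is an essentially constant system of torsion sheaves, then $\Rlim C\to C$ is a pro-isomorphism.
\end{lem}

\begin{proof}
The affine schemes $W$ \'etale over $U$ have $\ell$-cohomological dimension at most $N=\mathrm{cd}_\ell(U)+2\dim U$. Indeed, $W$ admits an open immersion $j$ into a finite $U$-scheme, and $R^qj_*=0$ on $\ell$-torsion sheaves for $q>2\dim U$ by Gabber's bound \cite[1.1]{Ill}. So even if $C$ is unbounded, there are convergent spectral sequences
\[
H^p(W,\HH^qC_n)\Rightarrow H^{p+q}(W,C_n),\qquad 0\leq p\leq N,
\]
functorial in $W$ and $n$. View them as one spectral sequence of projective systems of presheaves in $W$. Its initial terms are essentially constant, hence so are the terms $P^q=(H^q(-,C_n))_n$ of its abutment. In particular $\varprojlim^1P^{q-1}=0$, and the Milnor sequence gives $H^q(-,\Rlim C)=\varprojlim P^q$. Thus $H^q(-,\Rlim C)\to P^q$ is an isomorphism of pro-presheaves. Now sheafify.
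\end{proof}

\section{$\lambda$-complexes and torsion complexes}

\subsection{Torsion complexes}\label{torsion}
This paragraph applies in any topos. For a complex $A$ of $\Lambda$-modules put $A_n=A\otimes\Lambda_n$, $A_\bullet=(A_n)_n$ and $\bar A=A_1$. As a complex of $\Lambda$-modules, $A_n$ is the cone of $\lambda^n$ on $A$. This gives exact sequences
\begin{equation}\label{uct}
0\to\HH^q(A)/\lambda^n\to\HH^q(A_n)\to\HH^{q+1}(A)[\lambda^n]\to0.
\end{equation}
They form a projective system, with multiplication by $\lambda$ as transition map on the right.

Let $\one$ be the flat complex $[\Lambda\to Q]\simeq(Q/\Lambda)[-1]$, and put $\G A=\one\otimes A$. The triangle $\G A\to A\to A\otimes Q$ shows that $\G$ is right adjoint to the inclusion of torsion complexes, and that $(\G A)_\bullet=A_\bullet$. Call a morphism $u$ a \emph{$\lambda$-isomorphism} if $\lambda$ is invertible on its cone. It is equivalent to ask that $\bar u$, or that $\G u$, be an isomorphism. In particular a $\lambda$-isomorphism of torsion complexes is an isomorphism. Any $\Lambda$-linear triangulated functor $F$ preserves $\lambda$-isomorphisms, so that
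\begin{equation}\label{drop}
\G\circ F\circ\G\simeq\G\circ F.
\end{equation}

\subsection{The category of Laszlo and Olsson}\label{lambda}
Consider projective systems $F=(F_n)$ in which $F_n$ is a sheaf of $\Lambda_n$-modules. Such a system is \emph{AR-null} if for some $r$ all the maps $F_{n+r}\to F_n$ vanish. It is \emph{adic} if the $F_n$ are constructible and $F_{n+1}/\lambda^n\simeq F_n$. A system on $\X$ is \emph{almost zero} if it is AR-null on every smooth $U\to\X$ of finite type over $S$. It is \emph{almost adic} if the $F_n$ are constructible and, on every such $U$, it receives a map from an adic system with AR-null kernel and cokernel.

A \emph{$\lambda$-complex} is a complex of $\Lambda_\bullet$-modules with almost adic cohomology. The category $\DD_c(\X)$ is the quotient of the derived category of $\lambda$-complexes by those with almost zero cohomology.

\begin{defn}
Let $\T(\X)\subset\D(\X,\Lambda)$ be the full triangulated subcategory of torsion complexes $A$ with $\bar A\in\D_c(\X,k)$. We write $A\in\T^\pm(\X)$ if $\bar A\in\D_c^\pm(\X,k)$.
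\end{defn}

For $A\in\T(\X)$ every $A_n$ is constructible, being an iterated extension of copies of $\bar A$. Hence $A$ is cartesian, because $\HH^{q+1}A=\HH^q(A\otimes Q/\Lambda)=\varinjlim\HH^qA_n$.

\begin{lem}\label{AR}
If $\bar A$ is constructible, then $A_\bullet$ is a $\lambda$-complex.
\end{lem}

\begin{proof}
Replacing $A$ by $\G A$, we may assume $A\in\T(\X)$. Work on some $U$ of finite type, and put $H=\HH^{q+1}A$. By \eqref{uct} the sheaf $H/\lambda$ is constructible, hence noetherian. It is the union of the images of the $H[\lambda^r]$, so $H=H[\lambda^r]+\lambda H$ for some $r$. Thus $H'=\lambda^rH$ is $\lambda$-divisible, and the system $(H'[\lambda^n])_n$ is adic.

Let $N_n\subset\HH^qA_n$ be the preimage of $H'[\lambda^n]$ in \eqref{uct}. The system $N$ is an extension of two adic systems, so it is adic by the five lemma. The quotient $(H[\lambda^n]/H'[\lambda^n])_n$ is AR-null, since its $r$-fold transition maps are multiplication by $\lambda^r$.
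\end{proof}

\begin{thm}\label{equiv}
Let $M$ be a $\lambda$-complex and $A=\Rlim M$. Then $\bar A$ is constructible, and $\hat M=A_\bullet\to M$ has almost zero cone. The functors $M\mapsto\G\Rlim M$ and $A\mapsto A_\bullet$ are inverse equivalences
\[
\DD_c(\X)\simeq\T(\X),
\]
and they preserve boundedness above and below.
\end{thm}

\begin{proof}
For a complex of systems $M$, write $\bar M$ for the cone of $\lambda$ on $M$, viewed as a complex of systems of $\Lambda$-modules. Assertions about pro-objects are meant on each affine $U$ smooth over $\X$. We begin with two observations.

(a) \emph{For a $\lambda$-complex $M$, the system $\HH^q\bar M$ is essentially constant. If it is pro-zero, then $\HH^qM$ is AR-null.} For $F$ adic, $F/\lambda$ is constant and vanishes only if $F=0$. So for $F$ almost adic, $F/\lambda$ is essentially constant and is pro-zero only if $F$ is AR-null. By (Q4) this also applies to $F[\lambda]=F[\lambda]/\lambda$. It remains to note that $\HH^q\bar M$ is an extension of $\HH^{q+1}(M)[\lambda]$ by $\HH^q(M)/\lambda$.

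(b) \emph{For any complex $B$, the map $\bar B\to\overline{B_\bullet}$ is a pro-isomorphism.} Its fibre is the system $\bar B\leftarrow\bar B\leftarrow\cdots$ with transition maps $\lambda$, and these vanish on cohomology.

By (a) and \ref{rlim}, the map
\begin{equation}\label{proiso}
\bar A=\Rlim\bar M\longrightarrow\bar M
\end{equation}
is a pro-isomorphism. So $\HH^q\bar A|U$ is a direct summand of the constructible sheaf $\HH^q\bar M_n|U$ for some $n$. Moreover $\HH^q\bar A$ is cartesian, because the $\HH^q\bar M_n$ are and inverse images preserve pro-isomorphisms. Thus $\bar A$ is constructible. By \ref{AR} and (Q4), the cone $C$ of $A_\bullet\to M$ is a $\lambda$-complex. By (b) and \eqref{proiso}, the cohomology of $\bar C$ is pro-zero. Hence $C$ is almost zero by (a).

By \ref{rlim} the functor $\Rlim$ kills almost zero complexes, so $\G\Rlim$ is defined on $\DD_c(\X)$. We have just shown that it takes values in $\T(\X)$ and that $(\G\Rlim M)_\bullet\simeq M$ in $\DD_c(\X)$. For $B\in\T(\X)$, the map $B\to\Rlim B_\bullet$ is a $\lambda$-isomorphism, by (b) and by \eqref{proiso} for $M=B_\bullet$. Hence $B\simeq\G\Rlim B_\bullet$.

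Finally, if $\HH^qM$ and $\HH^{q+1}M$ are almost zero then $\HH^q\bar A=0$, and this in turn forces $\HH^qM$ to be almost zero. This gives the assertion on boundedness.
\end{proof}

This proves \ref{main}(i). From now on we work in $\T(\X)$.

\section{Tensor product, $\Rghom$, and the functors $f^*$ and $f_*$}

We keep the ordinary functors $\otimes$ and $f^*$, which preserve torsion complexes. The unit for $\otimes$ is now $\one$. We put
\[
\Rghom(A,B)=\G\Rhom(A,B),\qquad f_*A=\G Rf_*A .
\]

\begin{prop}\label{four}
These four functors act on the categories $\T$ and $\T^\pm$ as stated in {\rm\ref{main}(ii)}. There are canonical isomorphisms
\begin{align}
\Rghom(A\otimes B,C)&\simeq\Rghom(A,\Rghom(B,C)),\label{adj1}\\
f_*\Rghom(f^*B,A)&\simeq\Rghom(B,f_*A),\label{adj2}
\end{align}
and the corresponding adjunctions hold for $\Hom$.
\end{prop}

\begin{proof}
The reductions modulo $\lambda$ of $A\otimes B$, $f^*A$, $f_*A$ and $\Rghom(A,B)$ are
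\[
\bar A\otimes_k\bar B,\qquad f^*\bar A,\qquad Rf_*\bar A,\qquad \Rhom(A,\bar B)=\Rhom_k(\bar A,\bar B).
\]
So the first assertion follows from (Q2). For the two formulas, apply $\G$ to the usual tensor adjunction and to \eqref{adj}, and use \eqref{drop}. As isomorphisms of torsion complexes they need no boundedness. To pass to $\Hom$, apply $\Hom(\one,-)$ and note that $\Hom(\one,\Rghom(A,B))=\Hom(A,B)$ and $\Hom(\one,f_*C)=\Hom(\one,C)$.
\end{proof}

\begin{rem}
Under \ref{equiv} these are the functors defined in \cite{LO2}. Indeed, $A\mapsto A_\bullet$ commutes with $\otimes$ and $f^*$, the functor $\Rlim$ commutes with $Rf_*$, and $\Rlim\Rhom_{\Lambda_\bullet}(A_\bullet,B_\bullet)=\Rhom(A,\Rlim B_\bullet)$.
\end{rem}

\section{Duality}

\subsection{The dualizing complex}
Write $\iota$ for the injection $\lambda:\Lambda_n\to\Lambda_{n+1}$ and for the induced maps $A_n\to A_{n+1}$. The limit of the $\Lambda_n$ under $\iota$ is $Q/\Lambda$, and $\Rhom(\Lambda_n,Q/\Lambda)=\Lambda_n$. So for a torsion complex $A$ in any topos,
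\begin{equation}\label{telescope}
A[1]=\operatorname{hocolim}A_n,\qquad \Rhom(\Lambda_n,A[1])=A_n .
\end{equation}

\begin{lem}\label{lift}
Let $A,B$ be torsion complexes such that $\Rhom_{\Lambda_n}(A_n,B_n)\in\D^{\geq0}$ for all $n$. Then $\Rhom(A,B)\in\D^{\geq0}$, and every family of $\Lambda_n$-linear morphisms $A_n\to B_n$ commuting with $\iota$ comes from a unique morphism $A\to B$.
\end{lem}

\begin{proof}
By \eqref{telescope},
\[
\Rhom(A,B)=\Rlim\Rhom(A_n,B[1])=\Rlim\Rhom_{\Lambda_n}(A_n,B_n).
\]
This lies in $\D^{\geq0}$, and the $\varprojlim^1$ term in the Milnor sequence for $H^0$ vanishes.
\end{proof}

Since $\Lambda_{n+1}$ is self-injective, $\iota$ identifies $\Lambda_n$ with $\Rhom_{\Lambda_{n+1}}(\Lambda_n,\Lambda_{n+1})$. Applying $Rp^!$, we get isomorphisms $K_{U,n}\simeq\Rhom_{\Lambda_{n+1}}(\Lambda_n,K_{U,n+1})$ \cite[XVIII, 3.1.12]{SGA4}. They commute with Poincar\'e duality, which is functorial in the coefficients. By (Q3) and \eqref{rigid} they glue to
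\begin{equation}\label{coind}
\Omega_{\X,n}\simeq\Rhom_{\Lambda_{n+1}}(\Lambda_n,\Omega_{\X,n+1}).
\end{equation}

\begin{prop}\label{omega}
There is an object $\Omega_\X\in\T(\X)$ with isomorphisms $(\Omega_\X)_n\simeq\Omega_{\X,n}$ under which $\iota$ is adjoint to \eqref{coind}. These data are unique up to unique isomorphism.
\end{prop}

\begin{proof}
Represent $\Omega_{\X,n}$ by a K-injective complex $I_n$ of injective $\Lambda_n$-modules, and \eqref{coind} by a homotopy equivalence $I_n\to I_{n+1}[\lambda^n]$. Let $I=\varinjlim I_n$. Its terms are torsion. They are $\lambda$-divisible, because $I_{n+1}[\lambda^n]=\lambda I_{n+1}$ by injectivity. Therefore
\[
\Rhom(\Lambda_n,I)=I[\lambda^n]=\varinjlim\nolimits_{m\geq n}I_m[\lambda^n]\simeq I_n,
\]
all transition maps in the limit being homotopy equivalences. By \eqref{telescope} we can take $\Omega_\X=I[-1]$. Uniqueness follows from \ref{lift}.
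\end{proof}

\begin{thm}\label{bidual}
The functor $D=\Rghom(-,\Omega_\X)$ preserves $\T(\X)$ and exchanges $\T^+(\X)$ and $\T^-(\X)$. The map $A\to DDA$ is an isomorphism for all $A\in\T(\X)$.
\end{thm}

\begin{proof}
The first assertion follows from (Q3), since $\overline{DA}=D_k\bar A$. Represent $\Omega_\X$ by a K-injective complex $J$, and put $D'=\chom(-,J)$. By \ref{torsion} it suffices to show that $\bar A\to D'D'\bar A$ is an isomorphism. On complexes of $k$-modules we have $D'=\chom_k(-,J[\lambda])$. By \eqref{telescope}, $J[\lambda]$ is a K-injective complex of $k$-modules representing $\Omega_{\X,1}[-1]$. So our map is the biduality isomorphism of (Q3).
\end{proof}

\section{The functors $f_!$ and $f^!$}

Following \cite{LO2}, define $f^!=Df^*D:\T(\Y)\to\T(\X)$ for any $f:\X\to\Y$, and $f_!=Df_*D:\T^-(\X)\to\T^-(\Y)$ for $f$ of finite type. By \ref{bidual} both are compatible with composition, and $f^!$ preserves $\T^+$.

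\begin{prop}\label{shriek}
For $A\in\T^-(\X)$, $B\in\T(\Y)$ and $C\in\T^-(\Y)$ there are canonical isomorphisms
\begin{gather*}
f_*\Rghom(A,f^!B)\simeq\Rghom(f_!A,B),\qquad \Hom(A,f^!B)\simeq\Hom(f_!A,B),\\
f_!(A\otimes f^*C)\simeq f_!A\otimes C .
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{adj1} and \ref{bidual}, $\Rghom(M,N)\simeq\Rghom(DN,DM)$ for all $M,N$ in $\T$. This turns the first formula into \eqref{adj2} for $DA$ and $DB$. The second follows by applying $\Hom(\one,-)$. The third is the dual of \eqref{adj2} for $DA$ and $C$.
\end{proof}

This completes the proof of \ref{main}(ii) and (iii).

\section{Base change theorem}

\begin{thm}\label{bc}
For a cartesian square of stacks
\[
\begin{CD}
\X'@>a>>\X\\
@Vf'VV @VVfV\\
\Y'@>b>>\Y
\end{CD}
\]
with $f$ of finite type, there is a canonical isomorphism $b^*f_!\simeq f'_!a^*$ of functors on $\T^-(\X)$.
\end{thm}

By duality it suffices to construct $b^!f_*\simeq f'_*a^!$ on $\T^+(\X)$. We shall express both $b^!$ and $a^!$ as $\Rhom$ out of one system of kernels.

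\subsection{Charts}
A \emph{chart} $c$ of $b$ is a closed immersion $i:V'\to V$ of separated algebraic spaces lying over $b$, with $V\to\Y$ and $V'\to\Y'$ smooth. Put $e=\dim(V/\Y)-\dim(V'/\Y')$, a locally constant function on $V'$, and define complexes on $V$ by
\[
E_c=i_*\one\tw{-e},\qquad F_c=i_*(\Omega_{\Y'}|V').
\]
A \emph{morphism} $\delta:c_2\to c_1$ is a pair of smooth maps $V_2\to V_1$ over $\Y$ and $V_2'\to V_1'$ over $\Y'$, compatible with the immersions. It gives a restriction map $\rho_\delta:\delta^*F_{c_1}\to F_{c_2}$. If $W$ is a separated algebraic space smooth over $\X$, then $W\times_\Y c$ is a chart of $a$ with the same $e$. Its complex $E$ is the pullback of $E_c$.

\begin{lem}\label{gysin}
There are pairings $t_c:E_c\otimes F_c\to\Omega_\Y|V$ and maps $\gamma_\delta:E_{c_2}\to\delta^*E_{c_1}$ in the derived categories, with the following properties.

{\rm(i)} The pairing $t_c$ identifies each of $E_c$, $F_c$ with the image of the other under $\Rghom(-,\Omega_\Y|V)$. This remains true after smooth pullback.

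{\rm(ii)} The map $\gamma_\delta$ is the transpose of $\rho_\delta$, that is, $\delta^*t_{c_1}\circ(\gamma_\delta\otimes1)=t_{c_2}\circ(1\otimes\rho_\delta)$.

{\rm(iii)} The formation of $\gamma_\delta$ commutes with $W\times_\Y-$. If $V_2'=\delta^{-1}V_1'$, then $\gamma_\delta$ is the tautological isomorphism.
\end{lem}

\begin{proof}
We first work modulo $\lambda^n$. By (Q3) and relative purity, the morphisms to be constructed or compared have no negative local Ext's. By \eqref{rigid} we may therefore assume that all spaces are affine schemes.

Let $t_c$ be the counit $i_*K_{V',n}=i_*Ri^!K_{V,n}\to K_{V,n}$, twisted by $\tw{-\dim(V/\Y)}$. It commutes with smooth pullback. Then (i) amounts to the formulas $Ri^!K_{V,n}=K_{V',n}$ and $\Rhom_{\Lambda_n}(K_{V',n},K_{V',n})=\Lambda_n$.

Given $\delta$, put $Z=\delta^{-1}V_1'$ and consider $V_2'\xrightarrow{s}Z\xrightarrow{p}V_1'$. Both $p$ and $ps$ are smooth, and $s$ is a closed immersion of codimension $e_2-e_1$. For a complex $L$ on $V'_1$, Poincar\'e duality turns the counit $s_*R(ps)^!L\to Rp^!L$ into the Gysin map
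\[
\gamma_L:s_*(ps)^*L\tw{e_1-e_2}\to p^*L .
\]
Up to the evident twist, it is the unique map with $\mathrm{Tr}_p\circ Rp_!(\gamma_L)=\mathrm{Tr}_{ps}$. Traces commute with base change and with the projection formula \cite[XVIII, 2.9 and 3.2.5]{SGA4}. Hence $\gamma_L$ commutes with base change on $V_1'$, and $\gamma_L=\gamma_{\Lambda_n}\otimes p^*L$.

The choice $L=\Lambda_n\tw{-e_1}$ defines $\gamma_\delta$ and gives (iii). The choice $L=K_{V_1',n}$ shows that $\gamma_\delta\otimes1$ is a twist of the counit $s_*K_{V_2',n}\to K_{Z,n}$. So (ii) says that the counit for $V_2'\subset V_2$ is the composite of those for $V_2'\subset Z$ and $Z\subset V_2$, which is true.

These maps are functorial in the coefficients, so they commute with $\iota$. By \ref{lift} they lift uniquely to $\Lambda$, and the identities (ii) and (iii) persist. Property (i) can be tested modulo $\lambda$.
\end{proof}

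\subsection{Total topoi}\label{total}
Let $(T_c)_{c\in I}$ be a diagram of topoi. A sheaf $K$ on the total topos $T_\bullet$ consists of components $K_c$ and transitive maps $\delta^*K_c\to K_{c'}$ for $\delta:c'\to c$. Write $K_{/c}$ for the restriction of $K$ to the total topos $T_{/c}$ of the diagram indexed by $I/c$. This is a localization, so it commutes with $\chom$ at the level of complexes and preserves K-injectives.

There is a morphism $\epsilon_c:T_{/c}\to T_c$ with $(\epsilon_c^*L)_\delta=\delta^*L$. Its direct image is the exact functor of evaluation at $\mathrm{id}_c$. It follows that derived direct images between total topoi over $I$ are computed componentwise. So is $\Rhom(A,-)$ for cartesian $A$, by adjunction, because then $A_{/c}\simeq\epsilon_c^*A_c$.

\subsection{Strict kernels}\label{kernel}
Let $I$ be the category of charts of $b$, made small by enlarging the universe. It gives diagrams of \'etale topoi $i:V'_\bullet\to V_\bullet$. On $V_\bullet$ choose a complex $F$ representing $i_*(\Omega_{\Y'}|V'_\bullet)$, and a K-injective complex $J$ representing $\Omega_\Y|V_\bullet$. Define a complex on $V_{/c}$ by
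\[
G^c=\one\otimes\chom(\epsilon_c^*F_c,\,J_{/c}).
\]
For $\delta:c'\to c$, the transition map $\delta^*F_c\to F_{c'}$ induces a map \emph{of complexes}
\begin{equation}\label{strict}
G^{c'}\longrightarrow \one\otimes\chom(\epsilon_{c'}^*\delta^*F_c,\,J_{/c'})=(G^c)_{/c'},
\end{equation}
and these maps are strictly transitive. By \ref{gysin}(i) and \ref{total}, the pairing $t_c$ gives an isomorphism $G^c\simeq\epsilon_c^*E_c$ in the derived category. By \ref{gysin}(ii), the map \eqref{strict} represents $\epsilon_{c'}^*\gamma_\delta$.

Choose a smooth presentation $W\to\X$ by a disjoint union of affine schemes, and let $(W_p)_{p\geq0}$ be its strictly simplicial \v Cech nerve. Let $U_c$ and $U_c'$ be the total topoi of $(W_p\times_\Y V_c)_p$ and $(W_p\times_\Y V'_c)_p$. We obtain a commutative square of total topoi over $I$:
\[
\begin{CD}
U'_\bullet@>i>>U_\bullet\\
@Vg'VV @VVgV\\
V'_\bullet@>i>>V_\bullet .
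\end{CD}
\]
For $M\in\T^+(\X)$, the natural map $(Rf_*M)|V_\bullet\to Rg_*(M|U_\bullet)$ is an isomorphism on each component by (Q1). The same holds for $f'$ and $M'\in\T^+(\X')$. Thus
\begin{equation}\label{push}
f_*M|V_\bullet\simeq\G Rg_*(M|U_\bullet),\qquad f'_*M'|V'_\bullet\simeq\G Rg'_*(M'|U'_\bullet).
\end{equation}

For a K-injective complex $M$ on $U_\bullet$, define a complex $\Psi_UM$ on $U_\bullet$ by
\[
(\Psi_UM)_c=\epsilon_{c*}\chom(g^*G^c,\,M_{/c}).
\]
The transition map for $c'\to c$ restricts a homomorphism to $U_{/c'}$ and then composes it with the pullback of \eqref{strict}. This defines a $\Lambda$-linear triangulated endofunctor $\Psi_U$ of $\D(U_\bullet,\Lambda)$. We define $\Psi_V$ on $V_\bullet$ in the same way, with $g$ replaced by the identity. These functors have three properties.

(1) We have $(\Psi_UM)_c\simeq\Rhom(g^*E_c,M_c)$, with transition maps induced by $g^*\gamma_\delta$ and by those of $M$. This follows from the description of $G^c$ and \eqref{strict} above. The same holds for $\Psi_V$.

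(2) We have $\Psi_VRg_*\simeq Rg_*\Psi_U$. Indeed, if $M$ is K-injective then so is $g_*M$, and $\Psi_Vg_*M=g_*\Psi_UM$ by adjunction. On the component $c$, the resulting map to $Rg_*\Psi_UM$ is the adjunction isomorphism
\[
\Rhom(E_c,Rg_*M_c)\simeq Rg_*\Rhom(g^*E_c,M_c).
\]

(3) For either functor $\Psi$, tensoring a homomorphism with a section of a K-flat complex $N$ gives a natural map $N\otimes\Psi M\to\Psi(N\otimes M)$.

\begin{prop}\label{psi}
For $M\in\T(\X)$ and $N\in\T(\Y)$ there are functorial isomorphisms
\[
\G\Psi_U(M|U_\bullet)\simeq i_*(a^!M|U'_\bullet),\qquad \G\Psi_V(N|V_\bullet)\simeq i_*(b^!N|V'_\bullet).
\]
\end{prop}

\begin{proof}
We prove the first formula; for the second, omit $W$ from the argument. Restrictions to $U_\bullet$ and $U'_\bullet$ are dropped from the notation.

Consider first $P=\G\Psi_U\Omega_\X$, which is supported on $U'_\bullet$ by (1). Apply \ref{gysin} to the charts $W_p\times_\Y c$ of $a$. By (1) and \ref{gysin}(i), each component of $P$ is identified with the corresponding component of $i_*\Omega_{\X'}$. By \ref{gysin}(iii) the transition maps of $P$ are induced by the Gysin maps of these charts. So by \ref{gysin}(ii) the identifications commute with all transition maps. By \ref{total} and \ref{lift}, the complex $\Rhom(\Omega_{\X'},i^*P)$ on $U'_\bullet$ is computed componentwise and lies in $\D^{\geq0}$. Our identifications form a global section of its $\HH^0$. By \eqref{rigid} they come from a unique isomorphism $P\simeq i_*\Omega_{\X'}$.

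For general $M$, property (3) and the evaluation $DM\otimes M\to\Omega_\X$ give a functorial map
\[
\G\Psi_UM\longrightarrow\Rghom(DM,P).
\]
Since $M=\Rghom(DM,\Omega_\X)$, on each component this is the isomorphism
\[
\Rghom(g^*E_c,\Rghom(DM,\Omega_\X))\simeq\Rghom(DM,\Rghom(g^*E_c,\Omega_\X)).
\]
Finally $\Rghom(DM,P)\simeq i_*\Rghom(a^*DM,\Omega_{\X'})=i_*a^!M$.
\end{proof}

\begin{proof}[Proof of \ref{bc}]
Let $M\in\T^+(\X)$. Using \eqref{drop} freely, we have
\begin{align*}
i_*(b^!f_*M|V'_\bullet)&\simeq\G\Psi_VRg_*(M|U_\bullet)&&\text{by \ref{psi} and \eqref{push}}\\
&\simeq\G Rg_*\Psi_U(M|U_\bullet)&&\text{by (2)}\\
&\simeq\G Rg_*i_*(a^!M|U'_\bullet)&&\text{by \ref{psi}}\\
&\simeq i_*(f'_*a^!M|V'_\bullet)&&\text{by \eqref{push}.}
\end{align*}
Applying $i^*$ gives a functorial isomorphism $\beta$ between the restrictions of $b^!f_*M$ and $f'_*a^!M$ to $V'_\bullet$. Both complexes are cartesian and torsion. By (Q1), $\beta$ will descend to $\Y'$ once we find a strictly simplicial chart $(V'_n\to V_n)_{n\geq0}$ such that $(V'_n)_n$ is a smooth hypercover of $\Y'$.

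Choose a smooth hypercover in which every $V'_n$ is a disjoint union of affine schemes, each mapping over $b$ to an affine scheme smooth over $\Y$. Using affine spaces over the latter, embed $V_n'$ as a closed subscheme of a separated scheme $P_n$ smooth over $\Y$. Put
\[
V_n=\prod_{[m]\hookrightarrow[n]}P_m\qquad\text{(fibre product over $\Y$).}
\]
The face maps are projections, hence smooth. The maps $V'_n\to V'_m\to P_m$ define a strictly simplicial map $V'_n\to V_n$. It is a closed immersion, because its composite with the separated projection $V_n\to P_n$ is one. This is the required chart.

It remains to check that the result is canonical. Two such strictly simplicial charts receive morphisms from a third: repeat the construction with a hypercover mapping smoothly to both, and insert the two given spaces $V_n$ as extra factors. Since $\beta$ is defined over all of $I$, the three descended isomorphisms agree. Also $\beta$ is independent of $F$, $J$ and $W$. Indeed, quasi-isomorphisms of $F$ or $J$, and inclusions $W\to W\sqcup\tilde W$, induce comparison isomorphisms which commute with (1)--(3) and \eqref{push}. They respect $P\simeq i_*\Omega_{\X'}$ by the uniqueness of that isomorphism.
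\end{proof}

\section{K\"unneth formula}

For complexes $L_1$, $L_2$ on two stacks, write $L_1\boxtimes L_2$ for the tensor product of their pullbacks to the product over $S$.

\begin{thm}
Let $f_j:\X_j\to\Y_j$ be of finite type and $L_j\in\T^-(\X_j)$, for $j=1,2$. There is a canonical isomorphism
\[
(f_1\times f_2)_!(L_1\boxtimes L_2)\simeq f_{1!}L_1\boxtimes f_{2!}L_2 .
\]
\end{thm}

\begin{proof}
The projection formula \ref{shriek} and base change \ref{bc} give
\[
(\mathrm{id}\times f_2)_!(L_1\boxtimes L_2)\simeq L_1\boxtimes f_{2!}L_2 .
\]
Apply $(f_1\times\mathrm{id})_!$ and use the same two results again.
\end{proof}

Together with \ref{bc}, this proves \ref{main}(iv) and completes the proof of Theorem \ref{main}.

\end{document}
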